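# A McNaughton Theorem for Nominal Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinite data words model non-terminating systems that allocate and release resources. Their standard acceptors, Büchi automata with registers or over nominal sets, in general admit neither complementation nor determinization. Automata with explicit name deallocation have recently been determinized on finite words, but they rely on their input to say when a name may be forgotten. We determine when an automaton can make this decision by itself. We prove that a language of infinite data words is accepted by a deterministic parity register automaton if and only if both the language and its complement are accepted by non-deterministic Büchi register automata without guessing. Failure of complementation is thus the only obstacle to McNaughton's theorem for these automata. A deterministic automaton with the least possible number of registers can be computed from the two given ones. The corresponding statement for finite words, due to Klin, Lasota and Toruńczyk, reduces to a statement about residuals; for infinite words no such reduction is available. Our proof combines a deallocation game with a combinatorial theorem on stable relations.

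## 1 Introduction

Words over an infinite alphabet, or *data words*, record how a system uses values such as memory addresses and session identifiers. The basic acceptors for them are register automata [10], which store finitely many values and compare them for equality. They can equivalently be presented as automata over *nominal sets* [2], where the values are called *names*. Systems that do not terminate produce infinite data words, and these are read by automata with a Büchi or parity condition [5, 17].

Over finite alphabets, the theory of infinite words rests on McNaughton's theorem [12]: every Büchi automaton has a deterministic equivalent, which may be taken to be a parity automaton. Over infinite alphabets this fails. A non-deterministic automaton can choose which names to remember, whereas a deterministic one has to forget names before it knows which of them will matter.

Prucker, Milius and Schröder [14] isolate this difficulty by adding explicit *deallocation* to automata with name allocation [15]. They show that the resulting automata on finite words can be determinized. The deterministic automaton reads words whose deallocation markers are already in place, and a data word generally has many such markings. This raises the question of when the markers themselves can be placed deterministically, and the question is hardest for infinite words, which [14] leaves to future work.

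There is an evident necessary condition: deterministic automata can be complemented. We show that this condition is also sufficient. Our main result (Theorem 7.4) is the following.

> *A language of infinite data words is accepted by a deterministic parity register automaton iff both the language and its complement are accepted by non-deterministic Büchi register automata without guessing.*

Here *without guessing* means, as in [10], that only names already read can be stored. The automata may have any number of registers. Equivalently, the languages that are both non-deterministic Büchi and universal co-Büchi are exactly the deterministic ones.

The proof has four parts: (1) a game in which one player deallocates names online (deallocation game, Section 3); (2) a monotone property of submatrices of a stable relation that has bounded witnesses both when it holds and when it fails (threshold theorem, Section 4); (3) a subset construction that runs forever on boundedly many names, which we apply to residuals and to loops (Sections 5 and 6); and (4) a hierarchy of restarted subset constructions that wins the game (Section 7). As consequences, we can minimize the number of registers and solve a form of Church's synthesis problem for specifications given together with their complement.

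**Related work.** The closest result is the theorem of Klin, Lasota and Toruńczyk [11]: a language of *finite* data words is deterministic if it and its complement are accepted by register automata without guessing. By the nominal Myhill–Nerode theorem [2], this amounts to showing that the residuals form an orbit-finite set. Proposition 6.1 is the counterpart of their theorem for residuals of languages of infinite words. It is only a first step here, since even a language with a single residual need not be deterministic (Example 2.4). To our knowledge, the case of infinite words was not known.

Deterministic nominal Muller automata were introduced by Ciancia and Sammartino [5], and Büchi automata with name allocation by Urbat et al. [17]. Clemente, Lasota and Piórkowski show that determinizability of a single register automaton is undecidable [7]. Our game follows their idea of reducing deterministic separability with fixed resources to a game [6]. Our task is to show that *some* amount of resources suffices. Synthesis from non-deterministic or universal register automata is undecidable in general [8].

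Section 4 uses Galois–Tukey connections [1, 18], ladders from stability theory [16], and the compactness argument of de Bruijn and Erdős [3]. The use of subset constructions started at different times goes back to McNaughton [12], and nested idempotent powers are a standard device of semigroup theory.

## 2 Preliminaries

We collect the notation and the facts that we need on nominal sets [13] and on infinite words [9].

**Nominal sets.** Let $\mathbb A$ be a countably infinite set of *names*; permutations are finite permutations of $\mathbb A$. A *nominal set* is a set on which permutations act in such a way that every element $x$ has a finite *support*, that is, a finite set of names whose pointwise stabilizer fixes $x$. The least support is written $\operatorname{supp}(x)$. The support of a tuple or of a finite set is the union of the supports of its members. Subsets, relations and maps are *equivariant* if they are invariant under all permutations. A nominal set is *orbit-finite* if it has finitely many orbits, and its *degree* is then the largest size of $\operatorname{supp}(x)$. Orbit-finite sets are closed under finite sums and products, equivariant subsets and equivariant images.

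For finite $K\subseteq\mathbb A$, write $x\approx_K y$ if $y=\pi\cdot x$ for some $\pi$ fixing $K$ pointwise. We write $[x]_K$ for the class of $x$, and ${\uparrow_K}X$ for the closure of a set $X$ under $\approx_K$. This closure is supported by $K$.

**Fact 2.1.** Let $K\subseteq\mathbb A$ be finite.

1. *(Renaming)* For every $x$ and every finite $Z\subseteq\mathbb A$ there is $x'\approx_K x$ with $\operatorname{supp}(x')\cap Z\subseteq K$.
2. *(Independence)* Suppose that $x\approx_K x'$ and $y\approx_K y'$, and that both $\operatorname{supp}(x)\cap\operatorname{supp}(y)$ and $\operatorname{supp}(x')\cap\operatorname{supp}(y')$ lie in $K$. Then $(x,y)\approx_K(x',y')$.
3. An orbit-finite set has finitely many $\approx_K$-classes, and their number depends only on $|K|$. Hence it has finitely many elements and subsets supported by $K$, and its subsets with support of a given bounded size form an orbit-finite set.

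**Lemma 2.2 (Exchange).** *For every orbit-finite set there is a number $n$ such that every sequence of $n$ of its elements has two entries, at different positions, that are exchanged by a permutation.*

*Proof.* We may pass to entries $\pi_i\cdot x$ in one orbit. Let $a_1,\dots,a_k$ enumerate $\operatorname{supp}(x)$, and colour $i<j$ by $\{(r,s)\mid \pi_i(a_r)=\pi_j(a_s)\}$. Ramsey's theorem yields a monochromatic triple $i<j<l$. If $(r,s)$ belongs to its colour, then $\pi_j(a_r)=\pi_l(a_s)=\pi_i(a_r)=\pi_j(a_s)$, so $r=s$. The transpositions $(\pi_i(a_r)\ \pi_j(a_r))$ are therefore trivial or pairwise disjoint, and their product exchanges $\pi_i\cdot x$ and $\pi_j\cdot x$. ∎

**Automata.** Fix a finite non-empty set $\Sigma$ of labels and the alphabet $\Gamma=\Sigma\times\mathbb A$. A *system* is an orbit-finite set $Q$ with an equivariant set of transitions $q\xrightarrow{\gamma}q'$, where $\gamma\in\Gamma$. It is *non-guessing* if every transition satisfies $\operatorname{supp}(q')\subseteq\operatorname{supp}(q,\gamma)$. We write $\operatorname{post}_\gamma(X)$ for the set of $\gamma$-successors of members of $X$. The *orbit graph* has the orbits of $Q$ as vertices, with the edges induced by transitions.

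A *nominal Büchi automaton (NBA)* is a non-guessing system with an initial state of empty support and an equivariant set of final states. We write $L(q)\subseteq\Gamma^\omega$ for the set of words having a run from $q$ that visits final states infinitely often. The language of the automaton is that of its initial state. Words may contain infinitely many names.

A *deterministic parity automaton (DPA)* has an orbit-finite state set $Q$, an initial state of empty support, an equivariant transition map $Q\times\Gamma\to Q$, and an equivariant priority map $Q\to\mathbb N$. It accepts a word if the least priority seen infinitely often is even. These models are the nominal presentations of register automata, with the degree of $Q$ playing the role of the number of registers [2].

**Lemma 2.3 (Lifting).** *Every infinite path in the orbit graph of a system that starts in the orbit of $q$ is followed by a run from $q$, on a word containing only finitely many names.*

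*Proof.* Let $k$ be the degree, and let $Z\supseteq\operatorname{supp}(q)$ consist of $2k+1$ names. Suppose that the current state is supported by $Z$. By equivariance it has a transition into the next orbit. This transition involves at most $2k+1$ names, so it can be renamed into $Z$ while fixing its source. ∎

**Example 2.4.** The language of words in which some name occurs infinitely often is accepted by an NBA of degree one (cf. [17]). Membership does not depend on finite prefixes, so the language has a single residual. Yet no DPA accepts it. Given a DPA of degree $n$, fix a label and $n+1$ names, and always feed it one of these names that is not in the support of its current state. The resulting word is in the language, but its run visits the same orbits as the run on a word of pairwise distinct names.

**Games.** We use two classical theorems. First, every Büchi automaton over a finite alphabet can be effectively turned into an equivalent finite deterministic parity automaton [9, 12]. Second, in a two-player game on a finite graph with an $\omega$-regular winning condition, one player has a finite-state winning strategy, and both the winner and such a strategy are computable [4].

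*From now on, $A$ and $B$ are NBAs accepting a language $L\subseteq\Gamma^\omega$ and its complement, respectively.* Their state sets are $Q_A$ and $Q_B$, and their initial states are $\iota_A$ and $\iota_B$. We view $Q=Q_A+Q_B$ as one system.

## 3 The Deallocation Game

We begin by turning the search for a deterministic automaton into a finite game. Fix a number $n$ and a set $P$ of $n+1$ names.

**Definition 3.1.** A *trace* is a sequence $(\gamma_1,N_1)(\gamma_2,N_2)\cdots$ with
$$\gamma_t\in\Sigma\times P,\qquad N_t\subseteq N_{t-1}\cup\operatorname{supp}(\gamma_t),\qquad |N_t|\le n,$$
where $N_0=\emptyset$. An *$\alpha$-run* of an NBA on this trace is a sequence of states $q_0,q_1,\dots$, starting in the initial state, such that for each $t\ge1$ there is $q'_t$ with
$$q_{t-1}\xrightarrow{\gamma_t}q_t'\approx_{N_t}q_t .$$
It is *accepting* if infinitely many $q_t$ are final.

A trace is an infinite word with explicit deallocation: $N_t$ contains the names that remain allocated after step $t$. All other names may be renamed at that point, as in $\alpha$-equivalence.

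The traces on which $A$ has an accepting $\alpha$-run are those accepted by a finite Büchi automaton $A^\alpha$. Its states are the pairs $(N,[q]_N)$ with $N\subsetneq P$. It moves from $(N,[q]_N)$ to $(N',[q']_{N'})$ on the letter $(\gamma,N')$ whenever $q\xrightarrow{\gamma}q'$ and $N'\subseteq N\cup\operatorname{supp}(\gamma)$. It starts in $(\emptyset,\{\iota_A\})$, and its final states are inherited from $A$. We define $B^\alpha$ in the same way.

**Definition 3.2.** In round $t$ of the *deallocation game* $G_n$, Adam chooses $\gamma_t$ and then Eve chooses $N_t$, so that they produce a trace. Adam wins if both $A$ and $B$ have an accepting $\alpha$-run on it. Otherwise Eve wins.

Thus Eve must deallocate names in such a way that membership in $L$ does not depend on how deallocated names are renamed. The winning condition is $\omega$-regular.

**Proposition 3.3.** *Eve wins $G_n$ iff $L$ is accepted by a DPA of degree at most $n$. If she wins, such a DPA can be computed.*

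*Proof sketch.* The DPA translates its input into letters over $P$, follows Eve's finite-state strategy, and runs a determinization of $A^\alpha$ on the resulting trace. Conversely, given a DPA, Eve keeps the support of its current state. ∎

Complete proofs of this and all other sketched statements are in Appendix A.

## 4 Thresholds for Stable Relations

We next prove the combinatorial result behind Eve's choice of names. She will replace a set of states by a larger set with smaller support, and she will do so infinitely often. We therefore need an invariant that survives such a step without any loss. This section does not involve automata.

A *matrix* $M=(X,V,E)$ consists of a set $X$ of *rows*, a set $V$ of *columns* and a relation $E\subseteq X\times V$. Both sets may be empty or infinite. We write submatrices as pairs $(X_0,V_0)$. A column *covers* a set of rows if it is related to all of them. A row is *void* if it is related to no column. The matrix is *$m$-covered* if every non-empty set of at most $m$ rows is covered by some column.

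Write $M\le M'$ if there are maps $f\colon X'\to X$ and $g\colon V\to V'$ such that
$$E(f(x'),v)\quad\text{implies}\quad E'(x',g(v)).$$
This is the Galois–Tukey preorder. Deleting rows or adding columns moves a matrix upwards, and being $m$-covered is preserved upwards.

**Definition 4.1.** A *threshold* on a class $\mathcal K$ of matrices that is closed under submatrices is a partition of $\mathcal K$ into *high* and *low* matrices, together with a number $w$, such that:

- **(T1)** If $M$ is high and $M\le M'\in\mathcal K$, then $M'$ is high.
- **(T2)** A matrix with a column covering all rows is high. A matrix with a void row is low.
- **(T3)** If $(X,V)$ is high, so is $(X,V_0)$ for some $V_0\subseteq V$ with $|V_0|\le w$. If $(X,V)$ is low, so is $(X_0,V)$ for some $X_0\subseteq X$ with $|X_0|\le w$.

The difficulty is to have both halves of (T3). For example, call a matrix high if some $m$ columns together cover all rows. For the inequality relation on a large finite set and $m=1$, the matrix is low, but it becomes high as soon as one row is deleted. Adding $m-1$ further rows, each related only to a new column of its own, gives the same failure for any $m$.

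**Definition 4.2.** A *ladder* is an alternating sequence of rows and columns in which a row and a column are related iff the column comes first. We write $\mathcal C_d$ (respectively $\mathcal R_d$) for the class of matrices having no ladder of length $d$ that starts with a column (respectively a row).

A relation is *stable* if it lies in some $\mathcal C_d$. Both classes are closed under submatrices and are defined by a first-order sentence.

**Lemma 4.3 (Amplification).** *Let $\mathcal K$ be $\mathcal C_d$ or $\mathcal R_d$, and let $m\ge1$. If $\mathcal K$ has a threshold, then it has one whose high matrices are all $m$-covered.*

*Proof sketch.* Declare a matrix low in the new sense if its columns can be split into $m$ sets that are each low in the old sense. The only non-trivial point is the first half of (T3). By (T3) for the old threshold, the existence of such a splitting is first-order definable and depends only on finite sets of columns. Compactness then yields a uniform bound. ∎

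**Theorem 4.4 (Threshold theorem).** *Every class $\mathcal C_d$, $d\ge1$, has a threshold.*

*Proof.* We use induction on $d$. The matrices in $\mathcal C_1$ have no columns, and we declare them all low.

Suppose that $\mathcal C_d$ has a threshold. The *dual* of a matrix is obtained by exchanging rows and columns and complementing the relation. Duality reverses $\le$, exchanges $\mathcal C_d$ with $\mathcal R_d$, and exchanges void rows with columns covering all rows. So we obtain a threshold on $\mathcal R_d$ by declaring a matrix high if its dual is low. By Lemma 4.3, we may assume that its high matrices are $d$-covered. Extend it to $\mathcal C_{d+1}\supseteq\mathcal R_d$ by declaring all matrices outside $\mathcal R_d$ low.

Every $d$-covered matrix in $\mathcal C_{d+1}$ lies in $\mathcal R_d$. Otherwise it would have a ladder of length $d$ starting with a row, and we could prefix this ladder with a column covering all its rows.

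For (T1), let $M$ be high and $M\le M'\in\mathcal C_{d+1}$. Then $M'$ is $d$-covered, so it lies in $\mathcal R_d$ and is high there. For (T2), a matrix with a column covering all rows is $d$-covered, so it lies in $\mathcal R_d$ and is high. A matrix with a void row is low whether or not it lies in $\mathcal R_d$. Condition (T3) is inherited for matrices in $\mathcal R_d$. Any other matrix has a ladder of length $d$ starting with a row, and keeping only the rows of this ladder leaves a matrix outside $\mathcal R_d$, which is low. ∎

**Corollary 4.5.** *Let $E\subseteq R\times U$ be an equivariant relation between orbit-finite sets. The submatrices of $(R,U,E)$ have a threshold whose high matrices are $2$-covered.*

*Proof.* In a ladder $u_1,x_1,u_2,x_2,\dots$ with columns $u_i$, we have $E(x_j,u_i)$ but not $E(x_i,u_j)$ whenever $i<j$. So no permutation exchanges $(x_i,u_i)$ and $(x_j,u_j)$. By Lemma 2.2, the matrix lies in some $\mathcal C_d$. Apply Theorem 4.4 and Lemma 4.3. ∎

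By (T1), this threshold is invariant under permutations of names.

## 5 Name Dropping for Sets of States

We now use thresholds to run a subset construction on boundedly many names. Throughout this section we fix the following data:

- a system $R$ and a *non-guessing* system $U$;
- an equivariant relation $E\subseteq R\times U$ that is *inductive*: $E(x,u)$, $x\xrightarrow{\gamma}x'$ and $u\xrightarrow{\gamma}u'$ imply $E(x',u')$;
- a nominal set $T$ of *tests*, not necessarily orbit-finite, and an equivariant relation "$u$ *passes* $\varphi$" between $U$ and $T$;
- for all $\gamma\in\Gamma$ and $\varphi\in T$, a test $\gamma\varphi$ with $\operatorname{supp}(\varphi)\subseteq\operatorname{supp}(\gamma\varphi)$, such that every state passing $\gamma\varphi$ has a $\gamma$-successor passing $\varphi$.

Tests stand for possible continuations of the input. We also fix a threshold for $E$ as in Corollary 4.5. For a finite set $Z$ of names, put
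$$V_Z(\varphi)=\{u\in U\mid u\text{ passes }\varphi\text{ and }\operatorname{supp}(u)\cap\operatorname{supp}(\varphi)\subseteq Z\}.$$

**Definition 5.1.** A finitely supported set $X\subseteq R$ is *guarded* if there is a finite set $Z$ of names such that $(X,V_Z(\varphi))$ is high for every test $\varphi$.

The point of the definition is that one set $Z$ serves all tests: the states passing a test do not anticipate its names.

**Lemma 5.2.** *Let $X\subseteq R$ be finitely supported.*

1. *Suppose that there is a finite $Z$ such that, for every test $\varphi$, every finite subset of $X$ is covered by some member of $V_Z(\varphi)$. Then $X$ is guarded.*
2. *If $X$ is guarded, then so is $\operatorname{post}_\gamma(X)$.*
3. *If $X$ is guarded, then for every test $\varphi$ there is a finite set $W$ of states passing $\varphi$ such that any two members of $X$ are covered by a single member of $W$.*

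*Proof.* (1) If $(X,V_Z(\varphi))$ were low, (T3) would give a low matrix $(X_0,V_Z(\varphi))$ with $X_0$ finite. This contradicts (T2).

(2) The set $\operatorname{post}_\gamma(X)$ is supported by $\operatorname{supp}(X,\gamma)$. Let $Z$ witness that $X$ is guarded, and put $Z'=Z\cup\operatorname{supp}(\gamma)$. Map each member of $\operatorname{post}_\gamma(X)$ to a $\gamma$-predecessor in $X$, and each member of $V_Z(\gamma\varphi)$ to a $\gamma$-successor passing $\varphi$. Since $U$ is non-guessing, that successor lies in $V_{Z'}(\varphi)$. Since $E$ is inductive, these maps show that
$$(X,V_Z(\gamma\varphi))\le(\operatorname{post}_\gamma(X),V_{Z'}(\varphi)).$$
Now apply (T1).

(3) By (T3), $(X,W)$ is high for some finite $W\subseteq V_Z(\varphi)$, and high matrices are $2$-covered. ∎

**Proposition 5.3 (Name dropping).** *There is a number $\kappa$ such that for every guarded set $X$ there is $K\subseteq\operatorname{supp}(X)$ with $|K|\le\kappa$ for which ${\uparrow_K}X$ is guarded.*

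*Proof sketch.* We build $K$ in boundedly many layers. If a bounded set of columns is high against $X$ and has no name in some layer, then its names beyond that layer may be made fresh. By (T3), it suffices to check boundedly many rows of ${\uparrow_K}X$ at a time. These rows avoid a long stretch of layers, and the columns needed for a suitably renamed test avoid one layer in that stretch. ∎

**Corollary 5.4 (Tracking).** *For every guarded $X$ and every letter $\gamma$ there is a guarded $X'$ with*
$$\operatorname{post}_\gamma(X)\subseteq X',\qquad \operatorname{supp}(X')\subseteq\operatorname{supp}(X,\gamma),\qquad |\operatorname{supp}(X')|\le\kappa .$$

*Proof.* Combine Lemma 5.2(2) and Proposition 5.3. ∎

## 6 Residuals and Loops

We apply tracking twice, first to finite prefixes and then to the periods of infinite words. These are the places where we use that every word is accepted by $A$ or by $B$.

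Let $\mathsf{Res}$ be the nominal set of *residuals* $z^{-1}L=\{\xi\in\Gamma^\omega\mid z\xi\in L\}$, for $z\in\Gamma^*$. A state $q$ is *valid* for a residual $\rho$ if either $q\in Q_A$ and $L(q)\subseteq\rho$, or $q\in Q_B$ and $L(q)\cap\rho=\emptyset$. Validity is equivariant, and both initial states are valid for $L$. If $q$ is valid for $\rho$, then its $\gamma$-successors are valid for $\gamma^{-1}\rho$.

**Proposition 6.1.** *The set $\mathsf{Res}$ is orbit-finite.*

*Proof.* Take $R=U=Q$. Let $E$ relate two states if they belong to the same automaton or accept disjoint languages; this relation is inductive. The tests are the infinite words containing finitely many names, and a state passes the tests that it accepts. By Lemma 5.2(1) with $Z=\emptyset$, the set $\{\iota_A,\iota_B\}$ is guarded. By Corollary 5.4, for every finite word $z$ there is a guarded set $X_z$, with support of size at most $\kappa$, containing all states reachable on $z$.

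Suppose that $p\in X_z\cap Q_A$ and $q\in X_z\cap Q_B$ accept a common word. By Lemma 2.3, applied to the product system, they pass a common test. By Lemma 5.2(3), some state passing this test is related to both. This is impossible for whichever of $p,q$ belongs to the other automaton.

The states in $X_z\cap Q_A$ together accept all of $z^{-1}L$, and those in $X_z\cap Q_B$ accept all of its complement. Hence $z^{-1}L=\bigcup_{p\in X_z\cap Q_A}L(p)$. The claim follows from Fact 2.1(3). ∎

To describe a loop, we record which names are already accounted for at its beginning and at its end.

**Definition 6.2.** A *context* is a pair $c=(\rho_c,\bar a)$ of a residual and a finite list of names containing $\operatorname{supp}(\rho_c)$. Its *length* is that of $\bar a$. Fix an orbit $O$ of contexts.

1. A *type* is the orbit of a pair $(c,q)$, where $c\in O$ and $q$ is valid for $\rho_c$. There are finitely many types.
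2. A *thread* is a tuple $(\rho,\tau,q,b)$ of a residual, a type, a state in $Q$ and a flag $b\in\{0,1\}$. Threads form a non-guessing system $R_O$ with transitions
$$(\rho,\tau,q,b)\xrightarrow{\gamma}(\gamma^{-1}\rho,\tau,q',b')$$
whenever $q\xrightarrow{\gamma}q'$ and either $b'=b$, or $b'=1$ and $q'$ is final.
3. For $c\in O$, put $I(c)=\{(\rho_c,\tau,q,0)\in R_O\mid (c,q)\in\tau\}$. This set is supported by $\operatorname{supp}(c)$.
4. A thread $(\rho,\tau,q,b)$ *closes at* $c\in O$ if $\rho=\rho_c$, $(c,q)\in\tau$ and $b=1$.

A closing thread has thus visited a final state and returned to the type in which it started. The next result says that if threads of both automata close, then tracking has retained one of their names that the context did not contain.

**Proposition 6.3 (Loops).** *For every orbit $O$ of contexts there are a number $\kappa_O$ and a family $\mathcal G_O$ of finitely supported subsets of $R_O$ with the following properties.*

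1. *$I(c)\in\mathcal G_O$ for every $c\in O$.*
2. *For every $X\in\mathcal G_O$ and $\gamma\in\Gamma$ there is $X'\in\mathcal G_O$ with $\operatorname{post}_\gamma(X)\subseteq X'$, $\operatorname{supp}(X')\subseteq\operatorname{supp}(X,\gamma)$ and $|\operatorname{supp}(X')|\le\kappa_O$.*
3. *If $X\in\mathcal G_O$ contains two threads closing at $c\in O$, with states $p\in Q_A$ and $q\in Q_B$, then $\operatorname{supp}(p,q)$ meets $\operatorname{supp}(X)\setminus\operatorname{supp}(c)$.*

*Proof sketch.* A test is a finite word together with a final context. Repeat the word forever, using new names in each copy except for those of the context. One of $A$ and $B$ accepts the result, which gives an accepting cycle of types. The system $U$ follows all edges of such a cycle in parallel, and $\mathcal G_O$ is the family of guarded sets. If (3) failed, the cycle could be run alongside a closing thread of the other automaton, and both automata would accept a common word. ∎

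## 7 Determinization

We are now in a position to show that Eve wins $G_n$ for some $n$. She would like to start tracking threads at the beginning of a loop, but she does not know when a loop begins. We avoid this problem through determinacy: it suffices to defeat every finite-state strategy of Adam, and against such a strategy Eve can force loops herself.

Let $k$ be the degree of $Q$, and put $h=2k+1$. Let $\beta_0$ be the degree of $\mathsf{Res}$. Given $\beta_s$, let $\kappa_s$ be the maximum of $\beta_s$ and the numbers $\kappa_O$ for the finitely many orbits $O$ of contexts of length at most $\beta_s$, and put $\beta_{s+1}=\beta_s+\kappa_s$.

**Construction 7.1 (Restart hierarchy).** Fix a number $m$ of *levels* $1,\dots,m$. A *chain* is a strictly decreasing sequence of at most $h$ levels. A *configuration* consists of a residual $\rho$ and, for each non-empty chain $\chi$, an orbit $O_\chi$ of contexts and a set $X_\chi\in\mathcal G_{O_\chi}$.

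The context $c_\chi$ of a chain has residual $\rho$. Its list enumerates $\operatorname{supp}(\rho)$ and then $\operatorname{supp}(X_{\chi'})$ for each non-empty prefix $\chi'$ of $\chi$, including $\chi$ itself, using a fixed order on names. To *restart* a chain $\chi j$ means to set $O_{\chi j}$ to the orbit of $c_\chi$ and $X_{\chi j}$ to $I(c_\chi)$.

Initially $\rho=L$, and all non-empty chains are restarted in order of increasing length. Given a letter $\gamma$ and a level $j$, called the *tick*, the configuration changes as follows:

1. Replace $\rho$ by $\gamma^{-1}\rho$, and each $X_\chi$ by a set as in Proposition 6.3(2), chosen as a fixed function of $O_\chi$, $X_\chi$ and $\gamma$.
2. Restart, in order of increasing length, every chain whose last entry is at most $j$.

By induction on $s$, for a chain $\chi$ of length $s$ the context $c_\chi$ always has length at most $\beta_s$, and each $X_{\chi j}$ has support of size at most $\kappa_s$. These bounds do not depend on $m$. The set
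$$N=\operatorname{supp}(\rho)\cup\bigcup\nolimits_\chi\operatorname{supp}(X_\chi)$$
therefore has size at most some number $n(m)$. It is initially empty, and in each step it can gain only the name of the current letter. So every infinite sequence of ticks defines a legal strategy for Eve in $G_{n(m)}$: she updates the configuration and plays $N$.

Suppose that Adam has a finite-state winning strategy in this game. A *position* is a pair of his memory state and Eve's configuration after a round. All supports lie in $P$, so the set $\Omega$ of positions reachable from the initial one is finite. Each tick acts as a map $\Omega\to\Omega$. Define words of ticks by
$$e_0=\varepsilon,\qquad e_i=(i\,e_{i-1})^{|\Omega|!}\quad(1\le i\le m).$$
Each $e_i$ acts idempotently on $\Omega$, and $e_j$ is a suffix of $e_i$ for $j\le i$. Hence the position $v$ reached after $e_m$ is fixed by every $e_i$.

Let *play $i$* be the play determined by the ticks $e_me_i^\omega$. From time $|e_m|$ on, its positions and its trace are periodic with period $|e_i|$. Adam wins it, so the finite automata $A^\alpha$ and $B^\alpha$ have accepting runs on its trace, which can be taken ultimately periodic. Choosing a fixed representative for each of their transitions gives ultimately periodic accepting $\alpha$-runs $(p^i_t)_t$ of $A$ and $(q^i_t)_t$ of $B$. Let $d_i$ be a common period that is a multiple of $|e_i|$.

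Choose a time $t_i$ at the end of a copy of $e_i$ that lies entirely in the periodic part of the play and of both runs. The position at time $t_i$ is $v$. For $j<i$, let $t_{ij}$ be the last time up to $t_i$ at which the tick is $j$. It lies in that copy of $e_i$, and all later ticks up to $t_i$ are smaller than $j$.

**Definition 7.2.** The *score* of a chain $\chi$ at a pair of levels $j<i$ is
$$|\operatorname{supp}(p)\cap\operatorname{supp}(c_\chi)|+|\operatorname{supp}(q)\cap\operatorname{supp}(c_\chi)|,$$
where the states $p,q$ of the two runs and the context $c_\chi$ are taken at time $t_{ij}$ of play $i$. A pair $(\chi,H)$ is *$s$-good* if $\chi$ is a chain of length $s$, $H$ is a set of levels below all entries of $\chi$, and $\chi$ has score at least $s$ at all pairs $j<i$ in $H$.

**Lemma 7.3 (Progress).** *For all $s<h$ and $g\geq1$ there is a number $f_s(g)$, independent of $m$ and of Adam's strategy, such that the following holds. If there is an $s$-good pair $(\chi,H)$ with $|H|\ge f_s(g)$, then there is an $(s+1)$-good pair $(\chi',H')$ with $|H'|\ge g$.*

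*Proof sketch.* At position $v$, the threads following the two runs of play $i$ belong to $X_{\chi j}$ for the *lower* levels $j$, since these chains were restarted during the loop. By Ramsey's theorem and Lemma 2.2, for many $i$ they also belong to $X_{\chi j^*}$ for one *higher* level $j^*$. That chain is never restarted again in play $i$. It therefore follows both threads until they close, and Proposition 6.3(3) supplies a further name. ∎

We can now assemble the main result.

**Theorem 7.4 (McNaughton theorem for nominal automata).** *A language $L\subseteq\Gamma^\omega$ is accepted by a DPA iff both $L$ and its complement are accepted by NBAs. From two such NBAs, one can compute a DPA for $L$ of the least possible degree.*

*Proof.* A DPA is non-guessing, because its transition map is equivariant. An NBA for its language simulates it and at some time chooses an even priority. From then on it forbids smaller priorities and treats the chosen one as final. Odd priorities give an NBA for the complement.

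Conversely, let $A$ and $B$ be given, and put $m=f_0(f_1(\cdots f_{h-1}(2)\cdots))$. If Eve does not win $G_{n(m)}$, then Adam has a finite-state winning strategy. The pair consisting of the empty chain and the set of all levels is $0$-good. Applying Lemma 7.3 $h$ times yields an $h$-good pair whose set has at least two levels, and hence a score of at least $2k+1$. But every score is at most $2k$. So Eve wins, and Proposition 3.3 gives a DPA for $L$.

For the last claim, solve $G_0,G_1,G_2,\dots$ until Eve wins, and apply Proposition 3.3. We have just shown that this search terminates. ∎

In particular, the languages of DPAs form the largest class of NBA languages that is closed under complement.

Determinism is what makes games solvable. Let $\Sigma=\Sigma_{\mathrm{in}}\times\Sigma_{\mathrm{out}}$. In each round of *Church's game* for $L$, the environment chooses an input label and a name, and the controller answers with an output label. The controller wins if the resulting word is in $L$.

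**Corollary 7.5.** *Given NBAs for $L$ and its complement, it is decidable whether the controller wins Church's game. If so, a winning strategy with an orbit-finite state set can be computed.*

*Proof.* Compute a DPA for $L$. The game becomes a parity game on an orbit-finite graph with equivariant moves and priorities. Vertices in one orbit have the same owner, the same priority and the same orbits of successors, so the winner is that of the finite parity game on orbits. A positional strategy there selects an output label for each orbit of the controller's vertices. Together with the DPA, it gives the required strategy. ∎

**Remark 7.6.**

1. The theorem applies to Büchi automata with name allocation under local freshness semantics, provided the initial state has empty support. The name-dropping modification of [17] closes the literal language under $\alpha$-equivalence, and erasing the binders then gives an NBA for the data language. So such an automaton can be determinized on unmarked data words exactly when its data language has an NBA complement.
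2. For register automata, the finite-word theorem of [11] is a special case. Given a language of finite words, add a new label as an end marker and allow an arbitrary infinite continuation. In a DPA for the resulting language, declare a state final if it accepts the words beginning with the end marker.
3. The restriction to non-guessing automata is necessary, as it is for finite words. With $\Sigma=\{0,1\}$, consider the words whose first position labelled $1$ exists and carries a name seen earlier. An NBA accepts this language, and its complement is accepted by guessing that name in advance. The residual after a word labelled only by $0$ has all names of that word in its support, so no DPA accepts the language.

## 8 Conclusions

We have shown that a nominal Büchi automaton without guessing can be determinized precisely when it can be complemented. In terms of explicit deallocation, complementability guarantees that the deallocation markers can be placed online, by a finite-state strategy, with boundedly many names allocated at any time.

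Our algorithm finds the least number of registers, but the proof gives no explicit bound on it, since Lemma 4.3 uses compactness. We leave the worst-case growth of this number open. We have also treated only names compared for equality. The threshold theorem holds for all stable relations, so stable data domains are natural candidates for an extension. Data trees are a further direction.

## References

1. A. Blass. Combinatorial cardinal characteristics of the continuum. In *Handbook of Set Theory*. Springer, 2010.
2. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Log. Methods Comput. Sci.* 10(3), 2014.
3. N. G. de Bruijn, P. Erdős. A colour problem for infinite graphs and a problem in the theory of relations. *Indag. Math.* 13, 1951.
4. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.* 138, 1969.
5. V. Ciancia, M. Sammartino. A class of automata for the verification of infinite, resource-allocating behaviours. In *TGC 2014*.
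6. L. Clemente, S. Lasota, R. Piórkowski. Timed games and deterministic separability. In *ICALP 2020*.
7. L. Clemente, S. Lasota, R. Piórkowski. Determinisability of register and timed automata. *Log. Methods Comput. Sci.* 18(2), 2022.
8. L. Exibard, E. Filiot, P.-A. Reynier. Synthesis of data word transducers. *Log. Methods Comput. Sci.* 17(1), 2021.
9. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.
10. M. Kaminski, N. Francez. Finite-memory automata. *Theor. Comput. Sci.* 134(2), 1994.
11. B. Klin, S. Lasota, S. Toruńczyk. Nondeterministic and co-nondeterministic implies deterministic, for data languages. In *FoSSaCS 2021*.
12. R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Inf. Control* 9(5), 1966.
13. A. M. Pitts. *Nominal Sets*. Cambridge University Press, 2013.
14. S. Prucker, S. Milius, L. Schröder. Nominal automata with name deallocation. arXiv:2603.24468, 2026.
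15. L. Schröder, D. Kozen, S. Milius, T. Wißmann. Nominal automata with name binding. In *FoSSaCS 2017*.
16. S. Shelah. *Classification Theory*. 2nd ed., North-Holland, 1990.
17. H. Urbat, D. Hausmann, S. Milius, L. Schröder. Nominal Büchi automata with name allocation. In *CONCUR 2021*. arXiv:2107.03213.
18. P. Vojtáš. Generalized Galois–Tukey connections between explicit relations on classical objects of real analysis. *Israel Math. Conf. Proc.* 6, 1993.

## A Omitted Proofs

### Proof of Proposition 3.3

Suppose that Eve wins. Fix a finite-state winning strategy and a finite deterministic parity automaton $D$ equivalent to $A^\alpha$. A state of the DPA consists of a memory state of the strategy, a state of $D$, and an injection $\eta\colon N\to\mathbb A$, where $N\subsetneq P$ is Eve's last move. Permutations act only on the values of $\eta$. Initially $\eta$ is empty, and priorities are taken from $D$.

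On input $(\sigma,b)$, let $a=\eta^{-1}(b)$ if this is defined. Otherwise let $a$ be the first element of $P\setminus N$ in a fixed order. Put $\eta^+=\eta\cup\{a\mapsto b\}$. Feed $(\sigma,a)$ to the strategy and obtain $N'$. Feed $((\sigma,a),N')$ to $D$, and restrict $\eta^+$ to $N'$. This defines a DPA of degree at most $n$.

Consider an input word and the trace $(\gamma_t,N_t)_t$ that it produces. Let $\theta_t$ be a permutation extending the map $\eta^+$ of step $t$. The $t$-th input letter is $\theta_t\cdot\gamma_t$, and $\theta_t$ and $\theta_{t+1}$ agree on $N_t$. An accepting run $(p_t)_t$ of $A$ or $B$ on the input gives an accepting $\alpha$-run on the trace, since
$$\theta_t^{-1}\cdot p_{t-1}\xrightarrow{\gamma_t}\theta_t^{-1}\cdot p_t\approx_{N_t}\theta_{t+1}^{-1}\cdot p_t .$$
So if the input is in $L$, then $D$ accepts the trace. If it is not in $L$, then $B^\alpha$ accepts the trace, and since Eve wins, $D$ rejects it.

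Conversely, suppose that a DPA of degree at most $n$ accepts $L$. Let $s_t$ be its state after reading Adam's letters $\gamma_1\cdots\gamma_t$. Eve plays $N_t=\operatorname{supp}(s_t)$, which is legal by equivariance.

Take an accepting $\alpha$-run of $A$ or $B$, with $q_t=\pi_t\cdot q_t'$ and $\pi_t$ fixing $N_t$ pointwise. Put $\theta_1=\mathrm{id}$ and $\theta_{t+1}=\theta_t\pi_t^{-1}$. Then $(\theta_{t+1}\cdot q_t)_t$ is an accepting run on the word $(\theta_t\cdot\gamma_t)_t$. The run of the DPA on this word is $(\theta_{t+1}\cdot s_t)_t$, which has the same priorities as $(s_t)_t$. Thus an accepting $\alpha$-run of $A$ forces $(s_t)_t$ to be accepting, while one of $B$ forces it to be rejecting. They cannot both exist. ∎

### Proof of Lemma 4.3

Fix a threshold on $\mathcal K$ with bound $w$. Call $(X,V)\in\mathcal K$ *splittable* if $V=V_1\cup\dots\cup V_m$ with all $(X,V_j)$ low. We show that the splittable matrices are the low matrices of a threshold as required.

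Suppose that $(X,V)\le(X',V')$ via $f,g$, and that $V'_1,\dots,V'_m$ split the second matrix. Then $(X,g^{-1}[V'_j])\le(X',V_j')$, so the preimages split the first. This proves (T1). A column covering all rows makes its part high, and a void row makes every part low. This proves (T2).

If rows $x_1,\dots,x_m$, not necessarily distinct, are not covered by a single column, then the sets $V_j=\{v\mid\neg E(x_j,v)\}$ split the matrix, since $x_j$ is void in $(X,V_j)$. So unsplittable matrices are $m$-covered.

If a matrix is splittable, choose for each part at most $w$ rows witnessing that it is low. The matrix restricted to these at most $mw$ rows is still splittable. This is the second half of (T3).

For the first half, regard matrices as first-order structures with disjoint unary predicates for rows and columns. The *pattern* of a column $v$ on rows $x_1,\dots,x_l$ is the vector in $\{0,1\}^l$ of the truth values $E(x_i,v)$. Call a pair $(l,\Pi)$ with $l\le w$ *small* if $\Pi$ is the set of column patterns of some low matrix with exactly $l$ enumerated rows. There are finitely many small pairs.

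We claim that a matrix in $\mathcal K$ is low iff there are a small pair $(l,\Pi)$ and rows $x_1,\dots,x_l$ on which all its columns have patterns in $\Pi$. Necessity is (T3). For sufficiency, the matrix is $\le$ the low matrix that gave $(l,\Pi)$: send the $i$-th row of the latter to $x_i$, and send each column of the former to a column with the same pattern.

It follows that there is a first-order sentence $\psi$ expressing splittability within $\mathcal K$. It says that there are $m$ small pairs and $m$ tuples of rows such that every column has a permitted pattern on one of the tuples. Likewise, for each $r$ there is a sentence $\psi_r$ saying that $(X,V_0)$ is splittable for all $V_0\subseteq V$ with $|V_0|\le r$.

Suppose that $(X,V)\in\mathcal K$ satisfies every $\psi_r$. For finite $V_0\subseteq V$, consider the colourings $V\to\{1,\dots,m\}$ whose colour classes, intersected with $V_0$, are all low against $X$. These form a non-empty closed subset of the compact space $\{1,\dots,m\}^V$, and this subset shrinks as $V_0$ grows. So one colouring works for all finite $V_0$. By (T3), its entire colour classes are low, and $\psi$ holds.

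Thus $\psi$ follows from the sentences $\psi_r$ together with the sentence defining $\mathcal K$. By first-order compactness, a single $\psi_r$ suffices. Every unsplittable matrix in $\mathcal K$ therefore remains unsplittable on some set of at most $r$ columns. ∎

### Proof of Proposition 5.3

Let $w$ be the bound of the threshold. Let $e$ be $w$ times the larger of the degrees of $R$ and $U$, so that any $w$ rows, or any $w$ columns, involve at most $e$ names. Let $\mathcal W$ be the orbit-finite set of subsets of $U$ of size at most $w$. Let $X$ be guarded, as witnessed by $Z$, and put $S=\operatorname{supp}(X)$.

For finite $K$, say that a set $X_0\subseteq X$ of size at most $w$ *$K$-refutes* $W\in\mathcal W$ if $(X_0,W')$ is low for some $W'\approx_K W$ with $\operatorname{supp}(X_0)\cap\operatorname{supp}(W')\subseteq K$. By independence, $(X_0,W')$ is then low for every such $W'$. Moreover, every $X_0'\approx_K X_0$ contained in $X$ also $K$-refutes $W$. Being refuted by $X_0$ depends only on $[W]_K$.

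*The layers.* Define $K_0\subseteq K_1\subseteq\dots\subseteq S$, starting from $K_0=\emptyset$. For each $\approx_{K_j}$-class in $\mathcal W$ that is $K_j$-refuted, choose one refuting set $X_0$. Obtain $K_{j+1}$ by adding to $K_j$ the names in $S\cap\operatorname{supp}(X_0)$ for all chosen $X_0$. By Fact 2.1(3), $|K_j|$ is bounded by a function of $j$ that does not depend on $X$.

*Claim.* Let $W\in\mathcal W$. If $(X,W)$ is high and $\operatorname{supp}(W)$ avoids $K_{j+1}\setminus K_j$, then $W$ is not $K_j$-refuted.

Suppose otherwise, and let $X_0$ be the set chosen for the class of $W$. Take $X_0'\approx_S X_0$ with $\operatorname{supp}(X_0')\cap\operatorname{supp}(W)\subseteq S$. Since $S$ supports $X$ and contains $K_j$, the set $X_0'$ lies in $X$ and $K_j$-refutes $W$. Its names in $S$ are those of $X_0$, so they lie in $K_{j+1}$. Hence $\operatorname{supp}(X_0')\cap\operatorname{supp}(W)\subseteq K_j$, and $(X_0',W)$ is low. This contradicts $(X,W)\le(X_0',W)$ and proves the claim.

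*The conclusion.* Put $K=K_{(e+1)^2}$. We show that $({\uparrow_K}X,V_K(\varphi))$ is high for every test $\varphi$. By (T3), it suffices to show that $(Y,V_K(\varphi))$ is high for every $Y\subseteq{\uparrow_K}X$ with $|Y|\le w$.

Since $Y$ involves at most $e$ names, there is $j$ with $j+e+1\le(e+1)^2$ such that $\operatorname{supp}(Y)$ avoids $K_{j+e+1}\setminus K_j$. For each $y\in Y$ choose $x_y\in X$ with $x_y\approx_K y$, and put $X_0=\{x_y\mid y\in Y\}$. Then $\operatorname{supp}(X_0)$ also avoids $K_{j+e+1}\setminus K_j$.

Choose $\varphi'\approx_{K_j}\varphi$ with $\operatorname{supp}(\varphi')\cap Z\subseteq K_j$. By guardedness and (T3), there is $W\in\mathcal W$ with $W\subseteq V_Z(\varphi')$ and $(X,W)$ high. It satisfies
$$\operatorname{supp}(W)\cap\operatorname{supp}(\varphi')\subseteq K_j.\tag{1}$$
Since $W$ involves at most $e$ names, it avoids $K_{l+1}\setminus K_l$ for some $l$ with $j\le l\le j+e$. By the claim, $W$ is not $K_l$-refuted. Choose $W'\approx_{K_l}W$ with $\operatorname{supp}(W')\cap\operatorname{supp}(X_0)\subseteq K_l$. Then $(X_0,W')$ is high. As $X_0$ avoids $K_l\setminus K_j$, we even have
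$$\operatorname{supp}(W')\cap\operatorname{supp}(X_0)\subseteq K_j.\tag{2}$$
Finally, choose $\pi$ fixing $K_j$ pointwise such that $W^*=\pi\cdot W'$ satisfies
$$\operatorname{supp}(W^*)\cap\operatorname{supp}(Y,\varphi)\subseteq K_j.\tag{3}$$

By (2), (3) and independence, $(x_y,u)\approx_{K_j}(y,\pi\cdot u)$ for all $y\in Y$ and $u\in W'$. As $E$ is equivariant, $(X_0,W')\le(Y,W^*)$, so $(Y,W^*)$ is high. By (1), (3) and independence, $(W,\varphi')\approx_{K_j}(W^*,\varphi)$. So all members of $W^*$ pass $\varphi$, and (3) gives $W^*\subseteq V_K(\varphi)$. Hence $(Y,V_K(\varphi))$ is high. ∎

### Proof of Proposition 6.3

We instantiate Section 5 with $R=R_O$. Let $\nu$ be the number of types, and put
$$U=(\mathsf{Res}\times\{0,1\})+\sum_{r=1}^{\nu}R_O^{\,r}.$$
The first summand has transitions $(\rho,b)\xrightarrow{\gamma}(\gamma^{-1}\rho,1)$, and tuples of threads move componentwise. This is a non-guessing system.

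Let $E_0\subseteq R_O\times R_O$ consist of the pairs reachable, by reading a common word, from a pair $(x,y)\in I(c)\times I(c)$ with $c\in O$ and $\operatorname{supp}(x)\cap\operatorname{supp}(y)\subseteq\operatorname{supp}(c)$. Define $E$ as follows:

- a thread $x$ is related to $(y_1,\dots,y_r)$ if $E_0(x,y_j)$ for all $j$;
- a thread $(\rho,\tau,q,b)$ is related to $(\rho',b')$ if $\rho=\rho'$ and $b\le b'$.

This relation is equivariant and inductive.

The tests are the pairs $(z,c)\in\Gamma^*\times O$, with $\gamma(z,c)=(\gamma z,c)$. A state passes $(z,c)$ if it has a run on $z$ to a *$c$-final* state, where:

- $(\rho,b)$ is $c$-final if $\rho\ne\rho_c$ or $b=0$;
- a tuple of threads $(\rho_j,\tau_j,q_j,b_j)$, $1\le j\le r$, is $c$-final if some $b_j$ is $1$ and $(c,q_j)\in\tau_{j+1}$ for all $j$, with indices taken modulo $r$.

Let $\mathcal G_O$ be the family of guarded sets. Property (2) is Corollary 5.4.

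*Property (1).* We apply Lemma 5.2(1) with $Z=\operatorname{supp}(c)$. Let $(z,c')$ be a test and let $X_0\subseteq I(c)$ be finite. If $z$ is empty or $z^{-1}\rho_c\ne\rho_{c'}$, then $(\rho_c,0)$ lies in $V_Z(z,c')$ and covers $X_0$.

Otherwise, choose $z_0$ with $z_0^{-1}L=\rho_c$. Starting from $c_1=c$, choose permutations $\pi_i$ and copies
$$(c_i,z_i,c_{i+1})=\pi_i\cdot(c,z,c')\qquad(i\ge1)$$
such that no name in $\operatorname{supp}(z_i,c_{i+1})\setminus\operatorname{supp}(c_i)$ occurs in $z_0\cdots z_{i-1}$. This is possible by renaming, since each $c_i$ lies in $O$. By induction, the residual after $z_0\cdots z_{i-1}$ is $\rho_{c_i}$.

One of $A$ and $B$ has an accepting run on $z_0z_1z_2\cdots$. Let $p_i$ be its state after $z_0\cdots z_{i-1}$. This state is valid for $\rho_{c_i}$, so the orbit $\tau^i$ of $(c_i,p_i)$ is a type. Since the automaton is non-guessing,
$$\operatorname{supp}(p_i)\cap\operatorname{supp}(z_i,c_{i+1})\subseteq\operatorname{supp}(c_i).$$

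Form the finite graph with edges $\tau^i\to\tau^{i+1}$. Mark an edge if it arises from an index $i$ for which the run enters a final state while reading $z_i$. There are infinitely many such indices, so some marked edge lies on a simple cycle, of length at most $\nu$.

For each edge of this cycle, take an index $i$ giving rise to it; for the marked edge, take one witnessing the mark. The state $p=\pi_i^{-1}\cdot p_i$ has the following properties:

- $(c,p)\in\tau^i$;
- $p$ has a run on $z$ to a state $p'$ with $(c',p')\in\tau^{i+1}$, which enters a final state in the case of the marked edge;
- $\operatorname{supp}(p)\cap\operatorname{supp}(z,c')\subseteq Z$.

By a renaming that fixes $\operatorname{supp}(c,z,c')$ pointwise, we can also achieve $\operatorname{supp}(p)\cap\operatorname{supp}(X_0)\subseteq Z$. The tuple of the threads $(\rho_c,\tau^i,p,0)$, listed along the cycle, lies in $V_Z(z,c')$ and covers $X_0$. So $I(c)$ is guarded.

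*Property (3).* Suppose that $x,y\in X$ close at $c$, with states $p\in Q_A$ and $q\in Q_B$, but that $\operatorname{supp}(p,q)\cap\operatorname{supp}(X)\subseteq\operatorname{supp}(c)$. Let $W$ be the finite set given by Lemma 5.2(3) for the test $(\varepsilon,c)$. A renaming that fixes $\operatorname{supp}(X,c)$ pointwise keeps $x$ and $y$ in $X$ and closing at $c$. So we may assume that
$$\operatorname{supp}(x,y)\cap\operatorname{supp}(W)\subseteq\operatorname{supp}(c).\tag{4}$$

Some $c$-final $u\in W$ covers $x$ and $y$. It cannot have the form $(\rho,b)$, since covering would force $\rho=\rho_c$ and $b=1$. So $u$ is a tuple of threads $y_j=(\rho_j,\tau_j,q_j,b_j)$. Each $y_j$ is reachable from some $I(c')$, so $q_j$ belongs to the same automaton as the states of type $\tau_j$. As $(c,q_j)\in\tau_{j+1}$, all $q_j$ belong to one automaton. By symmetry we may assume that this is $A$. Write $y=(\rho_c,\sigma,q,1)$.

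For a type $\tau$, let $\langle\sigma,\tau\rangle$ be the set of pairs $(q',p')$ such that, for some $c'\in O$,
$$(c',q')\in\sigma,\qquad(c',p')\in\tau,\qquad\operatorname{supp}(q')\cap\operatorname{supp}(p')\subseteq\operatorname{supp}(c').$$
This set is a single orbit. To see this, rename two of its members so that they have the same context $c'$. A permutation fixing $c'$ fixes its list, and hence fixes $\operatorname{supp}(c')$ pointwise. So corresponding components are $\approx_{\operatorname{supp}(c')}$-equivalent, and independence applies.

For each $j$, the relation $E_0(y,y_j)$ gives a finite run of the product system $Q_B\times Q_A$ from $\langle\sigma,\tau_j\rangle$ to $(q,q_j)$. By (4) and $c$-finality, $(q,q_j)\in\langle\sigma,\tau_{j+1}\rangle$. The flags show that the $B$-component enters a final state on each of these runs, and the $A$-component on at least one.

These runs form a closed walk in the orbit graph of the product. Repeating it forever and applying Lemma 2.3, we find a word accepted by both components of a pair in $\langle\sigma,\tau_1\rangle$. But these components are states of $B$ and of $A$ that are valid for the same residual, so their languages are disjoint. This is a contradiction. ∎

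### Proof of Lemma 7.3

We first record two properties of an $\alpha$-run $(p_t)_t$ of either automaton on any of the plays. Write $\rho_t$ for the residual at time $t$.

- **(a)** The state $p_t$ is valid for $\rho_t$.
- **(b)** Suppose that $X_\chi$ contains $(\rho_t,\tau,p_t,0)$ at time $t$, and that $\chi$ is not restarted at times $t+1,\dots,t'$. Then $X_\chi$ contains $(\rho_{t'},\tau,p_{t'},0)$ at time $t'$. If one of $p_{t+1},\dots,p_{t'}$ is final, it also contains $(\rho_{t'},\tau,p_{t'},1)$.

Both follow by induction on time. Transitions preserve validity, and they preserve membership by Proposition 6.3(2). The renaming step at time $t$ fixes $N_t$ pointwise, and hence fixes $\rho_t$ and every $X_\chi$.

Now let $(\chi,H)$ be $s$-good.

*Step 1: uniform types.* Colour each pair $j<i$ in $H$ by the orbits of $(c_\chi,p^i_t)$ and $(c_\chi,q^i_t)$ at time $t=t_{ij}$ of play $i$. By (a), these orbits are types. The context has length at most $\beta_s$, so the number of colours is bounded independently of $m$ and of Adam's strategy. By Ramsey's theorem, if $H$ is large enough, it has a large subset $H_1$ with constant colour $(\tau,\sigma)$. Let $O$ be the orbit of contexts underlying these types.

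Let $\rho$ be the residual at position $v$, and let $Y_j$ be the value of $X_{\chi j}$ at $v$. For $i\in H_1$ put
$$x_i=(\rho,\tau,p^i_{t_i},0),\qquad y_i=(\rho,\sigma,q^i_{t_i},0).$$
Let $j<i$ be in $H_1$. At time $t_{ij}$ of play $i$, the chain $\chi j$ is restarted with $I(c_\chi)$. This set contains the threads with types $\tau$ and $\sigma$ for the current states of the two runs. The chain is not restarted again up to time $t_i$, when the position is $v$. Hence $O_{\chi j}=O$ at $v$, and by (b),
$$x_i,y_i\in Y_j\qquad\text{for all }j<i\text{ in }H_1.\tag{5}$$
Discard the largest element of $H_1$, so that $O_{\chi j}=O$ at $v$ for all remaining $j$.

*Step 2: reversing the order.* Colour each pair $i<j$ in $H_1$ according to whether both $x_i$ and $y_i$ lie in $Y_j$. If $H_1$ is large enough, it has a large monochromatic subset $H_2$.

The triples $(x_i,y_i,Y_i)$ belong to an orbit-finite set that depends only on $O$ and $s$, since $Y_i\subseteq R_O$ has support of size at most $\kappa_s$. So if $H_2$ is large enough, Lemma 2.2 gives $i<j$ in $H_2$ whose triples are exchanged by a permutation. By (5) we have $x_j,y_j\in Y_i$, and applying the permutation gives $x_i,y_i\in Y_j$. As $H_2$ is monochromatic, the latter holds for all $i<j$ in $H_2$.

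Take $|H_2|\ge g+1$, and put $j^*=\max H_2$, $H'=H_2\setminus\{j^*\}$ and $\chi'=\chi j^*$. Only finitely many orbits $O$ can occur for a given $s$. So all sizes required so far depend only on $s$, $g$ and the automata $A,B$. This defines $f_s(g)$.

*Step 3: the score increases.* Let $j<i$ be in $H'$, and consider play $i$. At time $t_i$, the set $X_{\chi'}=Y_{j^*}$ contains $x_i$ and $y_i$. All later ticks are at most $i<j^*$, so $\chi'$ is never restarted again.

Put $t=t_{ij}+2d_i$. Since $t_i-t_{ij}\le|e_i|\le d_i$, we have $t\ge t_i+d_i$. So both runs visit a final state after time $t_i$ and no later than time $t$. By (b), at time $t$ the set $X_{\chi'}\in\mathcal G_O$ contains
$$(\rho_t,\tau,p_t^i,1)\qquad\text{and}\qquad(\rho_t,\sigma,q^i_t,1).$$

By periodicity, the position and the two states at time $t$ are those at time $t_{ij}$. By the choice of the colour $(\tau,\sigma)$, both threads therefore close at $c_\chi$. Proposition 6.3(3) shows that one of the two states contains a name in $\operatorname{supp}(X_{\chi'})\setminus\operatorname{supp}(c_\chi)$. Since $\operatorname{supp}(c_{\chi'})=\operatorname{supp}(c_\chi)\cup\operatorname{supp}(X_{\chi'})$, the score of $\chi'$ at $j<i$ exceeds that of $\chi$, and so is at least $s+1$. Thus $(\chi',H')$ is $(s+1)$-good. ∎
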